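# Shear rigidity and classification of central and Einstein Kähler metrics induced by Lorentzian 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aazami and Maschler gave sufficient conditions for a Kähler metric induced by a Lorentzian 4-manifold to be central or Einstein. We remove the auxiliary hypotheses of their main theorem and prove its converse: the metric is central if and only if the shear vanishes. We then classify the induced Einstein metrics locally, allowing arbitrary shear. Finally, we classify the complete noncompact central metrics with shear in the resulting cohomogeneity one family, for all groups and all values of the central curvature.

## 1. Introduction

### Setting

Let $(M,g)$ be an oriented semi-Riemannian 4-manifold with pointwise independent vector fields $\mathbf k,\mathbf t$. Put $\mathcal V=\operatorname{span}(\mathbf k,\mathbf t)$ and assume that $\mathcal H=\mathcal V^\perp$ is spacelike. Let $J$ be the almost complex structure with $J\mathbf k=\mathbf t$ that rotates $\mathcal H$ by a positive right angle. Following [AM], these data are *admissible* if:

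- $[\mathbf k,\mathcal H]\subset\mathcal H$ and $[\mathbf t,\mathcal H]\subset\mathcal H$;
- the shear operators on $\mathcal H$ satisfy $J\nabla^o\mathbf k=\nabla^o\mathbf t$;
- $\mathbf t$ is a function multiple of a gradient $\nabla\tau$;
- $g(\mathbf k,\mathbf k)$ and $g(\mathbf k,\mathbf t)$ are constant along $\mathcal H$.

By [AM0], $J$ is then integrable, and $\omega=d(f(\tau)\mathbf k^\flat)$ defines a Kähler metric $g_K=\omega(\cdot,J\cdot)$ wherever this tensor is positive. There the twist $\iota=g(\mathbf k,[\mathbf x,\mathbf y])$ is nonzero, where $\mathbf x,\mathbf y$ is an oriented orthonormal frame of $\mathcal H$. We work on a connected open part of this region.

Let $\rho$ be the Ricci form and write $\rho^2=\kappa\omega^2$. The metric is *central* if $\kappa$ is constant.

### Previous results

Theorem 1 of [AM] takes $f=e^\tau$ and $\mathbf t=\nabla\tau$. It assumes that $\mathbf k$ is null and is geodesic or Killing, and that $g(\mathbf k,\mathbf t)$, $g(\mathbf t,\mathbf t)$ are constant. It proves $\kappa=0$ under four further assumptions:

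- $[\mathbf k,\mathbf t]=0$;
- $\mathbf k$ and $\mathbf t$ are shear-free;
- $\nabla\iota\in\mathcal H$;
- there are frames $\mathbf x,\mathbf y$ with special Lie brackets.

Theorems 2 and 3 of [AM] give shear-free Einstein metrics.

For a related frame ansatz with shear, Maschler and Ream [MR] reduced the Einstein equation to ODEs when the Einstein constant is nonzero. Their Ricci-flat reduction concerns zero twist. Complete cohomogeneity one Kähler–Einstein metrics with shear were found for $SU(2)$ by Dancer and Strachan [DS], and classified for $E(2)$ in [MR]. The groups $SL_2(\mathbb R)$ and $E(1,1)$ with nonzero twist are left untreated in [MR]. Jeffres and Maschler [JM] studied complete central metrics for $\kappa=0$ only, and for $SU(2)$, $E(2)$ and the Heisenberg group.

### New results

**Theorem A.** *Let $(M,g,\mathbf k,\mathbf t)$ be admissible, with $\mathbf t=\nabla\tau$ and with $g(\mathbf k,\mathbf k)$, $g(\mathbf k,\mathbf t)$, $g(\mathbf t,\mathbf t)$ constant. Suppose that $\mathbf k$ is geodesic, or is Killing, or commutes with $\mathbf t$. For $f=e^\tau$ the following are equivalent:*

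1. *$g_K$ is central;*
2. *$\kappa=0$;*
3. *$\mathcal V$ lies in the kernel of the Ricci tensor of $g_K$;*
4. *$\mathbf k$ is shear-free.*

*In that case $e^{-\tau}g_K$ has constant scalar curvature if and only if it is locally isometric to a left-invariant metric.*

The main point is (1)⇒(4). It is purely local and assumes no symmetry.

The next theorem involves the metrics
$$g_K=F'(du^2+\sigma_3^2)+F(\psi\sigma_1^2+\psi^{-1}\sigma_2^2),\qquad \omega=d(F\sigma_3). \tag{$*$}$$
Here $F,F',\psi$ are positive functions of $u$, and for constants $p_1,p_2$,
$$d\sigma_1=p_1\sigma_2\wedge\sigma_3,\quad d\sigma_2=p_2\sigma_3\wedge\sigma_1,\quad d\sigma_3=\sigma_1\wedge\sigma_2,\quad \psi'=p_2-p_1\psi^2 .$$
These are the diagonal Bianchi A Kähler metrics with nonzero twist. Each is induced by the admissible Lorentzian metric $2\,du\,\sigma_3+\psi\sigma_1^2+\psi^{-1}\sigma_2^2$, with $\mathbf k=\partial_u$, $\mathbf t=\nabla u$ and $f=F$. The shear vanishes exactly when $\psi'=0$. Put
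$$\Pi=\tfrac12(p_1\psi+p_2/\psi)-\tfrac12(\log FF')'.$$

**Theorem B.** *Let $(M,g,\mathbf k,\mathbf t)$ be admissible and let $f$ be arbitrary. Assume*

(I) *$\mathbf k$ is geodesic, or $\mathbf k$ is Killing, or $[\mathbf k,\mathbf t]\in\mathcal V$.*

*Then:*

1. *The Ricci endomorphism of $g_K$ preserves $\mathcal V$ if and only if either the shear vanishes identically, or it vanishes nowhere and $g_K$ is locally of the form $(*)$.*
2. *A metric $(*)$ is central if and only if $\Pi^2=\kappa F^2+c$ for constants $\kappa,c$.*
3. *$g_K$ is Einstein with constant $\Lambda\in\mathbb R$ if and only if it is locally of the form $(*)$ with $\Pi=\Lambda F$.*

Condition (I) holds in all three theorems of [AM].

When $\psi'\ne0$, we show in §5 that $(*)$ can be normalized to one of five types, with $y=\psi/\psi'$:

| $y$ | domain of $y$ | $\psi$ | $(2p_1,2p_2)$ | group, up to covering |
|---|---|---|---|---|
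| $\sinh u$ | $u>0$ | $\tanh(u/2)$ | $(1,1)$ | $SU(2)$ |
| $u$ | $u>0$ | $u/2$ | $(0,1)$ | $E(2)$ |
| $\sin u$ | $0<u<\pi$ | $\tan(u/2)$ | $(-1,1)$ | $SL_2(\mathbb R)$ |
| $-\sinh u$ | $u<0$ | $-\coth(u/2)$ | $(-1,-1)$ | $SL_2(\mathbb R)$ |
| $-u$ | $u<0$ | $-2/u$ | $(-1,0)$ | $E(1,1)$ |

Call such a metric on an interval $(u_-,u_+)$ *completable* if it is the metric on the union of principal orbits of a smooth, complete, noncompact Kähler surface. The action is required to be a proper holomorphic isometric action of a connected group of the listed type. Write $F_-=\lim_{u\to u_-}F$.

**Theorem C.** *A central metric $(*)$ with nonzero shear is completable if and only if $F\to\infty$ at $u_+$ and one of the following holds.*

1. *$y\in\{\sinh u,u,\sin u\}$, $u_-=0$, $F_-=0$, and $\Pi=\Lambda F$ with $\Lambda\le0$ ($\Lambda<0$ if $y=\sin u$).*
2. *$y=-\sinh u$, $u_-=-\infty$, $\kappa>0$, and $\Pi(u_-)=-\frac12-\frac1n$ for some $n\in\{1,2,\dots,\infty\}$, with $F_->0$ if $n<\infty$.*
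3. *$y=-u$, $u_-=-\infty$, $\Pi=\Lambda F$ with $\Lambda<0$, and $\Lambda uF\to2$ at $u_-$.*

*All cases occur. Case 2 occurs for every allowed $(n,\kappa,F_-)$, and is non-Einstein unless $\sqrt\kappa F_-=\frac12+\frac1n$. Case 3 has exactly two solutions up to scaling.*

In particular, a completable metric with shear and $\kappa=0$ is Ricci-flat. This conflicts with the $E(2)$ examples announced in the arXiv version of [JM]. The obstruction is that $F$ must tend to $0$ at the singular orbit, while $\Pi/F$ is a Ricci eigenvalue and $\Pi$ is constant when $\kappa=0$.

The $SU(2)$ and $E(2)$ metrics in case 1 are known [DS, MR], and existence of some other Einstein members may also be obtained from [CY]. What is new in Theorem C is the classification and the non-Einstein families. For general $f$, we do not classify central metrics whose Ricci endomorphism fails to preserve $\mathcal V$.

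## 2. Normal form

Write $d^c\phi=-d\phi\circ J$, so that $dd^c=2i\partial\bar\partial$.

**Lemma 1.** *Under (I), there is locally a reparametrization $u$ of $\tau$ such that $\theta=d^cu$ satisfies*
$$\mathcal H=\ker du\cap\ker\theta,\qquad \mathcal V=\ker d\theta,\qquad \omega=d(F(u)\theta),\qquad F,F'>0 .$$
*Under the hypotheses of Theorem A, one can take $u=\tau$ and $F=\mathrm{const}\cdot e^u$.*

*Proof.* Since $\iota\neq0$, the distribution $\mathcal H$ and its brackets span $\ker d\tau$. So a function that is constant along $\mathcal H$ is locally a function of $\tau$. This applies to $g(\mathbf k,\mathbf k)$ and $g(\mathbf k,\mathbf t)$. It also applies to $\mathbf k\tau$ and $\mathbf t\tau$, because $\mathbf k,\mathbf t$ preserve $\mathcal H$. Hence
$$\mathbf k^\flat=c_1(\tau)d\tau+c_2(\tau)d^c\tau,\qquad c_2\ne0,\qquad dd^c\tau(\mathcal V,\mathcal H)=0.$$

We claim that $\chi=dd^c\tau(\mathbf k,\mathbf t)$ is a function of $\tau$. If $\mathbf k$ is geodesic or Killing, then $d\mathbf k^\flat(\mathbf k,\mathbf t)$ equals $-\frac12\mathbf t\,g(\mathbf k,\mathbf k)$ or $-\mathbf t\,g(\mathbf k,\mathbf k)$, which gives the claim. If $[\mathbf k,\mathbf t]\in\mathcal V$, then $0=d(dd^c\tau)(X,\mathbf k,\mathbf t)=X\chi$ for $X\in\mathcal H$.

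Choose $u=U(\tau)$ with $U'\ne0$ and $((\mathbf k\tau)^2+(\mathbf t\tau)^2)U''+\chi U'=0$. Then $\mathcal V\subset\ker d\theta$ and $\omega=d(F\theta)$, where $F=fc_2/U'$. Positivity gives $F'>0$ and $F\,d\theta\ne0$. Replacing $u$ by $-u$ if necessary makes $F>0$.

In Theorem A, $c_1,c_2$ are constant and $d\mathbf k^\flat(\mathbf k,\mathbf t)=0$, so $\chi=0$. ∎

The form $\Omega=d\theta$ descends to the local leaf space $\Sigma$ of $\mathcal V$. Choose coordinates $(u,t,x,y)$ with $\Omega=dx\wedge dy$ and $\theta=dt+x\,dy$. Put
$$\zeta=u+it,\quad Z=\partial_\zeta,\quad T=\partial_t,\quad X=\partial_x,\quad Y=\partial_y-x\partial_t .$$
Then $X,Y$ span $\mathcal H$ and commute with $Z$, and $[X,Y]=-T$. The $(1,0)$-forms are spanned by
$$\theta^0=du+i\theta,\qquad e=dx+z\,dy,$$
for a function $z$ with $\operatorname{Im}z>0$. Integrability of $J$ says that $\bar Zz=0$. Put
$$a=Zz,\qquad s=z-\bar z .$$
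The conformal class of $g|_{\mathcal H}$ is that of $|e|^2$. So **$\mathbf k$ is shear-free exactly where $a=0$**.

Let $\theta^1=e/\sqrt{2\operatorname{Im}z}$, so that $\Omega=i\theta^1\wedge\bar\theta^1$. Since $d\Omega=0$, there is an imaginary 1-form $\gamma$ with
$$d\theta^1=-\gamma\wedge\theta^1+A\,\theta^0\wedge\bar\theta^1,\qquad A=-a/s. \tag{1}$$
Differentiating (1) gives functions $A_0,B,C$ and a real function $W$ such that
$$dA+2A\gamma=A_0\theta^0+B\theta^1+C\bar\theta^1, \tag{2}$$
$$d\gamma=-|A|^2\theta^0\wedge\bar\theta^0+B\,\theta^0\wedge\bar\theta^1+\bar B\,\theta^1\wedge\bar\theta^0+W\theta^1\wedge\bar\theta^1. \tag{3}$$
These are versions of Webster's structure equations [W]. The term $-|A|^2$ is the familiar curvature of a Monge–Ampère foliation [B].

Suppose $\Psi$ is a nonvanishing $(2,0)$-form with $d\Psi=-\eta\wedge\Psi$, where $\eta$ has type $(0,1)$, and $\omega^2=G\,\Psi\wedge\bar\Psi$. Locally $\eta=\bar\partial h$, and $e^h\Psi$ is holomorphic. Therefore
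$$\rho=d\big(i(\eta-\bar\eta)-\tfrac12d^c\log G\big). \tag{4}$$
Taking $\Psi=\theta^0\wedge\theta^1$ gives
$$\rho=i\,d\gamma-d(\lambda\theta),\qquad \lambda=\tfrac12(\log FF')'. \tag{5}$$

## 3. Proof of Theorem B

For a metric $(*)$, take $\theta=\sigma_3$ and $\sqrt2\,\theta^1=\psi^{1/2}\sigma_1+i\psi^{-1/2}\sigma_2$. The structure equation (1) holds with
$$2A=\psi'/\psi,\qquad 2W=p_1\psi+p_2/\psi,\qquad \gamma=-iW\theta .$$
So $\rho=d(\Pi\sigma_3)$, with Ricci eigenvalues $\Pi'/F'$ on $\mathcal V$ and $\Pi/F$ on $\mathcal H$. This proves part 2 and the "if" in part 3.

In general, by (3) and (5), the Ricci endomorphism preserves $\mathcal V$ exactly when $B=0$. This holds if $A\equiv0$, and it holds for $(*)$.

Conversely, assume $B=0$. The $\bar\theta^0\wedge\theta^1$ component of the derivative of (2) gives $\bar AC=0$. Thus $|A|^2$ is constant along $\mathcal H$, and is locally a function of $u$. Since $a$ is holomorphic on each leaf, $A$ vanishes everywhere or nowhere.

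Suppose $A\neq0$. Then $C=0$, and the $\theta^1\wedge\bar\theta^1$ component gives $A_0=-2WA$. Rotate $\theta^1$ so that $A>0$. Now (2) and (3) give
$$\gamma=-iW\theta,\qquad A'=-2WA,\qquad W'=-2A^2. \tag{6}$$
Choose $\psi(u)>0$ with $\psi'=2A\psi$. By (6), $p_1=(W-A)/\psi$ and $p_2=(W+A)\psi$ are constant. Define the $\sigma_i$ from $\theta,\theta^1$ as above. Then (1) becomes the structure equations of $(*)$. This proves part 1.

An Einstein metric has $B=0$, so for part 3 only the case $A\equiv0$ remains. There $i\,d\gamma=W\Omega$ is closed, so $W$ is a function on $\Sigma$. The Einstein equation gives $W=\lambda(u)+\Lambda F(u)$, so $W$ is constant. The closed form $\gamma+iW\theta$ can then be removed by rotating $\theta^1$. This gives $(*)$ with $\psi=1$ and $p_1=p_2=W$. ∎

## 4. Proof of Theorem A

Here $\lambda=1$. If $A=0$, then (5) gives $\rho=(W-1)\Omega$. Hence statement 4 of the theorem implies statement 3, and clearly 3 implies 2 and 2 implies 1.

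When $A=0$, the metric $h=2|\theta^1|^2$ descends to $\Sigma$ and has Gauss curvature $W$. The metric $e^{-\tau}g_K$ is a constant multiple of $du^2+\theta^2+h$, whose scalar curvature is $2W-\frac12$. If $W$ is constant, the end of §3 writes this metric as $du^2+\sum\sigma_i^2$, which is left-invariant. This proves the last assertion.

It remains to prove the following.

**Proposition 2.** *If $\lambda$ is a nonzero constant and $\kappa$ is constant, then $A\equiv0$.*

Suppose that $a\ne0$ on an open set, which we shrink freely. Use $(x,y,z)$ as coordinates, with $z$ in a disc $D$. We shall show that the horizontal derivatives of $z$ are polynomials in $z$. This reduces the problem to an overdetermined system on $\Sigma$, which has no solution.

### Step 1. The central equation

Let $E=Y-\bar zX$, a $(1,0)$-field with $E-\bar E=sX$. The functions
$$P=\bar Ez,\qquad Q=Xz,\qquad \Phi=e^{\lambda\zeta}/a$$
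are holomorphic in $z$. Subscripts denote partial derivatives in the coordinates $(x,y,z)$. Put
$$\Delta=(P-\bar P)/s,\qquad R=Ez=P+sQ,\qquad S=sR_z-2R .$$
We have
$$[Z,\bar E]=-aX,\qquad [X,\bar E]=-T-QX,\qquad [E,\bar E]=-sT-(\Delta+2\operatorname{Re}Q)(E-\bar E).$$
Applying the first two brackets to $z$ gives
$$\bar Ea=a(P_z+Q),\qquad -ia=XP+Q^2-\bar EQ. \tag{7}$$

Use (4) with $\Psi=\theta^0\wedge e$. Then $\eta(\bar Z)=0$, $\eta(\bar E)=Q$, and $G$ is a constant multiple of $FF'/\operatorname{Im}z$. So $\rho=d\Gamma$ for the real 1-form $\Gamma$ with
$$\Gamma(Z)=\tfrac i2(\lambda-a/s),\qquad \Gamma(\bar E)=i(\tfrac12\Delta+Q+\tfrac12\bar Q).$$
Write $\rho_{U\bar V}=-i\rho(U,\bar V)$. The brackets give $\rho_{Z\bar Z}=|a|^2/s^2$ and
$$\rho_{Z\bar E}=a(\tfrac12\Delta_z+Q_z)+\tfrac12\bar E(a/s)-(a/s)(\Delta+3\operatorname{Re}Q),$$
$$\rho_{E\bar E}=\operatorname{Re}E(\Delta+2Q+\bar Q)+\operatorname{Im}a+i\lambda s-(\Delta+2\operatorname{Re}Q)(\Delta+3\operatorname{Re}Q).$$
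Using (7), these become
$$\rho_{Z\bar E}=\frac{ab}{s},\qquad b=P_z+sQ_z-2\Delta-Q-2\bar Q=\frac{S+2\bar R}{s}, \tag{8}$$
$$\rho_{E\bar E}=2\operatorname{Re}\big(s^{-1}EP+EQ-Q^2\big)-2\Delta^2-6\Delta\operatorname{Re}Q-3|Q|^2+i\lambda s .$$
On functions holomorphic in $z$ we have $E=\partial_y-\bar z\partial_x+R\partial_z$. Hence
$$s^2\rho_{E\bar E}=2\operatorname{Re}\big(s(R_y-\bar zR_x)+RS\big)+3|R|^2+|P|^2+i\lambda s^3 .$$
The central equation is $\rho_{Z\bar Z}\rho_{E\bar E}-|\rho_{Z\bar E}|^2=\kappa FF'\operatorname{Im}z$. It now reads
$$|S|^2+|R|^2-|P|^2+i\kappa's^5|\Phi|^2=H+\bar H+i\lambda s^3, \tag{9}$$
where $H=s(R_y-\bar zR_x)-RS$ and $\kappa'$ is a nonzero real constant times $\kappa$.

For fixed $(x,y)$ we polarize (9), replacing $\bar z$ by an independent variable $w$. Then $H$ is polynomial in $w$ and $\bar H$ is polynomial in $z$.

### Step 2. $P$, $Q$ and $\kappa\Phi$ are rational in $z$

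Fix $(x,y)$, and let $\mathcal M$ be the field of meromorphic functions on $D$. The polarized equation is an identity in $\mathcal M\otimes_{\mathbb C}\overline{\mathcal M}$.

Let $L:\mathcal M\to\mathbb C(z)$ be any $\mathbb C(z)$-linear map with $L(1)=0$. Then $L\otimes\bar L$ kills the right side of (9). With $p=LP$ and $q=LQ$, we obtain
$$\big|sL(P_z)+s^2L(Q_z)-sq-2p\big|^2+|p+sq|^2-|p|^2+i\kappa's^5|L\Phi|^2=0 .$$
This identity is rational, so it holds with $w=\bar z$ for all $z\in\mathbb C$ away from the poles.

On the real axis it says $4|p|^2=0$, so $p\equiv0$. On one of the two half-planes $i\kappa's^5\ge0$, and there all remaining terms are nonnegative. Hence $q=0$ and $\kappa L\Phi=0$. Since $L$ was arbitrary, the claim follows.

### Step 3. There are no poles

We first control the dependence on $(x,y)$. Let $d(x,y)$ be the least $n$ for which there is a polynomial $N\neq0$ such that $N,NP,NQ$ are polynomials of degree at most $n$. The sets $\{d\le n\}$ are closed. By Baire's theorem and lower semicontinuity, $d$ is constant on some open set.

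On that set $(N,NP,NQ)$ spans the one-dimensional kernel of a smoothly varying linear system, so it can be chosen smoothly. Consequently, at a zero $z_0$ of $N$ of order $m$, the $x$- and $y$-derivatives of $P,Q$ have poles of order at most $2m$.

Suppose $m\ge1$. Then $R\sim r(w)(z-z_0)^{-m}$ for a nonzero polynomial $r$. Through the term $-sRR_z$, the right side of (9) has a pole of order exactly $2m+1$, with leading coefficient $m(z_0-w)r(w)^2$. The first three terms on the left have order at most $m+1$. So $\kappa\neq0$, $\Phi$ has a pole of order $2m+1$, and
$$\bar\Phi(w)=\mathrm{const}\cdot r(w)^2/(z_0-w)^4 .$$
This function has no pole of odd order, a contradiction. Thus $P,Q$ are polynomials, and by (9) so is $\kappa\Phi$.

Repeat the argument in the coordinates $(y,-x)$, in which $z$ becomes $-1/z$. It shows that $z^{-2}Xz$, $z^{-2}Yz$ and $\kappa z^2\Phi$ are polynomials in $1/z$. Since $\Phi\ne0$, we conclude that
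$$\kappa=0,\qquad \deg Q\le2,\qquad \deg(P+zQ)\le2 .$$

### Step 4. A change of frame makes $z$ holomorphic on $M$

Setting $w=z$ in (9) gives $2(P(z)-\bar P(z))^2=0$. So $P$ is a real polynomial of degree at most 3, and $Q=-\frac13P_z+Q_1$ with $\deg Q_1\le1$. By Taylor's formula the terms of $b$ involving $P$ cancel, leaving $b=-Q_1(\bar z)-2\overline{Q_1(z)}$. Thus $\bar Z\bar b=0$.

Since $\kappa=0$, formula (8) gives
$$\rho=i\,\vartheta\wedge\bar\vartheta/s^2,\qquad \vartheta=a\theta^0-\bar b\,e .$$
Write $\vartheta\wedge d\vartheta=\theta^0\wedge e\wedge\chi$ with $\chi$ of type $(0,1)$. Both $\vartheta$ and $d\vartheta$ annihilate $\bar Z$, so $\chi(\bar Z)=0$. From $d\rho=0$ we get $\chi\wedge\bar\vartheta=0$. As $\bar\vartheta(\bar Z)\ne0$, this forces $\chi=0$.

Therefore $\vartheta$ is locally a multiple of $dz'$ for a holomorphic function $z'$ on $M$. The closed form $\rho$ is pulled back by $z'$. Normalize $z'$ to equal $z$ on one leaf. Then
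$$\rho=i\,dz'\wedge d\bar z'/(z'-\bar z')^2=\tfrac12dd^c\log\operatorname{Im}z'. \tag{10}$$

On every leaf, $z$ and $z'$ pull back the same hyperbolic metric. So they differ by a real Möbius map depending smoothly on the leaf. Hence $\Sigma$ has a coframe $e^1,e^2$ with $e^1\wedge e^2=\Omega$ such that $e^1+z'e^2$ has type $(1,0)$.

Rename $z'$ as $z$. Let $X,Y\in\mathcal H$ now be the lifts of the dual frame $e_1,e_2$, and redefine $E,a,Q$ accordingly. Then $\bar Ez=0$. Write $de^1=k_0\Omega$, $de^2=k_1\Omega$ and $K=k_0+k_1z$.

Apply (4) to $\Psi=\theta^0\wedge(e^1+ze^2)$. The real form $\mu=i(\eta-\bar\eta)$ annihilates $\mathcal V$ and satisfies $\mu(\bar E)=i(Q+K)$. Comparison with (10) gives $d\mu=\lambda\Omega$, so $\mu$ descends to $\Sigma$. Thus
$$Q=-K+iV,\qquad V=-\mu(e_2)+z\mu(e_1).$$
Now apply $[X,Y]=-k_0X-k_1Y-T$ and $[X,Z]=[Y,Z]=0$ to $z$. With $e_1,e_2$ acting on the coefficients of polynomials in $z$, and $\mathcal D=e_2-ze_1$, we get
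$$a=\mathcal DV+VK+i(\mathcal DK-V^2),\qquad e_1a=aQ_z-Qa_z,\qquad \mathcal Da=aQ. \tag{11}$$

### Step 5. The system (11) has no solution

The notation introduced in this step is local to it. Write $\langle\,,\rangle=\Omega$ and $\xi_z=e_2-ze_1$. Identify the polynomial $v_0+v_1z=\langle v,\xi_z\rangle$ with the vector field $v=v_0e_1+v_1e_2$. Let $\partial_\xi$ differentiate components in this frame. Then
$$[e_1,e_2]=-K,\qquad \operatorname{div}v=\operatorname{tr}(\partial v)-\langle K,v\rangle,\qquad \operatorname{div}V=-\lambda .$$
Write $a=\langle\mathbf a\xi_z,\xi_z\rangle$, where $\mathbf a=\alpha+i\beta$ and $\alpha,\beta$ are real trace-free matrices. Such matrices are skew for $\langle\,,\rangle$, and $\alpha\beta+\beta\alpha=\operatorname{tr}(\alpha\beta)\,\mathrm{Id}$. With $2\ell=\operatorname{div}V$ and $2j=\operatorname{div}K$, system (11) becomes
$$\partial_\xi V=(\ell+\alpha)\xi-\langle V,\xi\rangle K,\qquad \partial_\xi K=(j+\beta)\xi+\langle V,\xi\rangle V, \tag{12}$$
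$$(\partial_\xi\mathbf a)v=\langle Q,v\rangle\mathbf a\xi-\langle Q,\mathbf av\rangle\xi. \tag{13}$$

The system is invariant under $(V,\alpha,\ell)\mapsto-(V,\alpha,\ell)$. It is also invariant under multiplying the frame and the components of $K,V$ by a constant $c$, and $\mathbf a,\ell,j$ by $c^2$. So we may assume $\ell=1$. The right side of (13) is a commutator with $\mathbf a$, so $\operatorname{tr}\mathbf a^2$ is constant.

**Integrability conditions.** Let $G=(e_2j)e_1-(e_1j)e_2$. Then $\partial_\xi j=\langle G,\xi\rangle$ and $\operatorname{div}G=0$. Equations (12) combine to
$$\partial_\xi Q=i\big((1+ij+\mathbf a)\xi+\langle V,\xi\rangle Q\big).$$
The identity $[e_1,e_2]Q+\partial_KQ=0$ then gives $iG=2(1+\mathbf a)Q+(1+ij+\mathbf a)(K+iV)$. Its real and imaginary parts are
$$(1+\alpha)K+(j+3\beta)V=0,\qquad G=(j-\beta)K+3(1+\alpha)V. \tag{14}$$

Introduce the scalars
$$m=\langle K,V\rangle,\quad r=\langle\alpha V,V\rangle,\quad q=\langle\beta V,V\rangle,\quad p=\langle K,\beta V\rangle,\quad h=\langle\beta\alpha V,V\rangle .$$
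From (14),
$$\langle K,\alpha V\rangle=m+3q,\qquad \langle K,\alpha K\rangle=-jm-3p,\qquad \partial_Vj=jm+p+3r. \tag{15}$$
Differentiating the first equation of (14) gives
$$\big[\alpha\beta+3\beta\alpha+2j\alpha+(4-2m)\beta+2j+p+3r-jm\big]\xi+\langle V,\xi\rangle\big((1+\alpha)V-(j+3\beta)K\big)+\langle G,\xi\rangle V=0 .$$
Take the trace, and then set $\xi=V$:
$$j+2r+\operatorname{tr}(\alpha\beta)=0, \tag{16}$$
$$2(\beta+j)\alpha V+(4-2m)\beta V+(j+2p+4r)V=0. \tag{17}$$
Pair (17) with $V$ and with $K$. For the latter use $\langle K,\beta\alpha V\rangle=-(j+2r)m-p+jq$, which follows from (14) and (16). The results are
$$h=(m-2)q-jr,\qquad 2p+j(8q+m)=0. \tag{18}$$
The Plücker identity for $K,V,\alpha V,\beta V$ reads $pr=q(m+3q)-mh$. With (18) it gives
$$(8q+3m)\,jr+2q(3q+3m-m^2)=0. \tag{19}$$

Next, (12)–(14) give
$$\operatorname{div}(\alpha V)=\operatorname{tr}\alpha^2-2q,\qquad \operatorname{div}(\beta K)=\operatorname{tr}\beta^2-q+\langle K,\beta K\rangle-2\langle K,\alpha V\rangle,$$
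$$\operatorname{div}(jK)=2j^2+\langle K,\beta K\rangle-3\langle K,\alpha V\rangle-3m .$$
So $\operatorname{div}G=0$ becomes
$$2j^2-4m-8q+3\operatorname{tr}\alpha^2-\operatorname{tr}\beta^2+6=0. \tag{20}$$

**Derivatives along $V$.** Denote $\partial_V$ by a dot. From (12), (13), (15), (16) and (18),
$$\dot m=4q+2m,\qquad \dot r=(2-m)r,\qquad \dot q=(m-2)q-2jr,$$
$$\partial_Vj=2(m-2)r,\qquad \partial_V\operatorname{tr}\alpha^2=\partial_V\operatorname{tr}\beta^2=-4h .$$
Differentiating (20) therefore gives
$$(m+1)\,jr=2(m-1)q+m. \tag{21}$$
Eliminating $jr$ between (19) and (21), we obtain
$$\mathcal N(m,q):=(22m-10)q^2-2m(m^2-5m-4)q+3m^2=0 .$$
By (21), $(m+1)(\dot m,\dot q)$ is the value at $(m,q)$ of the polynomial vector field
$$\Xi=(m+1)(4q+2m)\,\partial_m+\big((m^2-5m+2)q-2m\big)\,\partial_q .$$
Hence $\Xi\mathcal N$ also vanishes at $(m,q)$.

The polynomial $\mathcal N$ is irreducible. Indeed, its coefficients in $q$ are coprime, and its discriminant $4m^2\big((m^2-5m-4)^2-66m+30\big)$ is not a square. On the branch $q\sim m^2/11$ of $\mathcal N=0$, as $m\to\infty$, we have $\Xi\mathcal N\sim(2-\frac{16}{11})m^5q\neq0$. So $\mathcal N$ and $\Xi\mathcal N$ have finitely many common zeros, and $m,q$ are locally constant.

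**The contradiction.** From $\dot m=0$ we get $q=-m/2$. Then $\dot q=0$ gives $m(m-2)(m-3)=0$, while $\mathcal N=0$ gives $m^2(2m^2+m-7)=0$. Hence $m=q=0$, and $p=0$ by (18). The two formulas for $\partial_Vj$ give $3r=-4r$, so $r=0$.

Since $\operatorname{div}V=2$, there is a point with $V\ne0$. There $\alpha V=\alpha_1V$ and $\beta V=\beta_1V$ for real numbers $\alpha_1,\beta_1$. Equations (16) and (17) give $j=-2\alpha_1\beta_1$ and $\beta_1(1-\alpha_1^2)=0$. So $j^2=4\beta_1^2$, and (20) reads
$$6\alpha_1^2+6\beta_1^2+6=0 .$$
This contradiction proves Proposition 2 and Theorem A. ∎

## 5. Proof of Theorem C

Replacing $(\sigma_1,\sigma_2)$ by $(\sigma_2,-\sigma_1)$ if necessary, assume $A>0$. By (6), $y=1/(2A)$ satisfies $W=y'/(2y)$ and $yy''-y'^2=-1$. An affine change of $u$ and constant rescalings of the $\sigma_i$ give the table in §1.

Put $\Theta=FF'$ and $Y=\Theta/y$. The central equation is
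$$Y'=-2\Pi Y,\quad\text{equivalently}\quad \frac{d\Theta}{dF}=2F(W-\Pi),\qquad\text{with}\quad \Pi^2=\kappa F^2+c. \tag{22}$$
Since $\Pi\Pi'=\kappa FF'$, the function $\Pi$ is either constant or nowhere zero. Arclength normal to the orbits is $\sqrt{F'}\,du=\sqrt{F/\Theta}\,dF$. A manifold with a proper isometric action is complete exactly when its orbit space is. So we only have to examine the two ends.

### Three facts about ends

**(a)** On a complete surface, an end at finite distance is a nonprincipal orbit. The squared lengths $F',F\psi,F/\psi$ of Killing fields stay bounded there, and so does the Ricci eigenvalue $\Pi/F$.

**(b)** A finite endpoint $u_\pm$ at which $F$ is bounded lies at finite distance, by Cauchy–Schwarz. On a complete surface it cannot be interior to the domain of $y$. If it were, $\Theta$ would have a positive limit by (22), and so would $F$ by (a). The limiting orbit would be a hypersurface. Its nonzero Levi form would co-orient it invariantly, making it principal.

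**(c)** If $F\to\infty$ at $u_+$, that end is at infinite distance. Indeed $W$ decreases, so (22) gives $\Theta=O(F^3)$.

In the last three rows of the table, $\psi\to\infty$ at the right endpoint of the domain of $y$. For these rows, (a) and (b) force $F\to\infty$ at $u_+$.

### Case 1: $y=\sinh u$, $u$ or $\sin u$

*Necessity.* By (b), $u_-=0$. Since $\psi\to0$ there, (a) gives $F_-=0$ and then $c=0$. So $\Pi=\Lambda F$, and $\Lambda\le0$ by Myers' theorem. Then $Y$ is nondecreasing, and for $y=\sinh u$ or $u$ this and (b) give $F\to\infty$. For $y=\sin u$, unboundedness of $F$ excludes $\Lambda=0$.

*Smoothness.* Put $x=u^2$ and $F=u\hat F(x)$, and regard $Y$ and $y/u$ as functions of $x$. Then (22) becomes
$$\hat F(x)^2=\int_0^1\Big(\frac yu\,Y\Big)(vx)\,dv,\qquad \log Y(x)=\log Y_0-\Lambda\int_0^x\hat F .$$
For each $Y_0>0$ this has a unique local solution, by contraction, and the solution is smooth by bootstrapping. So $F$ is smooth and odd in $u$, with $F'(0)>0$.

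Regard the orbits as the circle bundles of radius $u$ in the tangent bundle of a surface of constant curvature. The tensors
$$du^2+\tfrac12u^2\sigma_1^2,\qquad \sigma_3^2+2\sigma_2^2,\qquad u\,du,\qquad u\sigma_3$$
are smooth across the zero section. The functions $F'$, $2F\psi/u^2$ and $F/(2\psi)$ are smooth and even, with the same positive value at $0$. Hence $g_K$ and $\omega$ extend smoothly.

*Existence.* For $y=\sinh u$ or $u$, the maximal solution has $F\to\infty$, because $Y$ is nondecreasing. For $y=\sin u$ and $\Lambda<0$ we have $dY/dF\ge2|\Lambda|F^2$. Therefore
$$1-\cos u=\int_0^F\frac{F\,dF}{Y}\le\int_0^\infty\frac{F\,dF}{Y_0+\frac23|\Lambda|F^3}<2$$
for large $Y_0$. Then $F$ blows up before $u$ reaches $\pi$.

### Common part of cases 2 and 3

Let $y=-\sinh u$ or $-u$, and assume the metric is completable. By (b), $u_-=-\infty$, so $\Theta$ is integrable at $-\infty$. By (22) this forces $\Pi<0$. If $\kappa\le0$, then $\Pi$ is bounded, and hence so is $F$. Thus $\kappa>0$.

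The function $\lambda=W-\Pi$ has a limit $\lambda_-$ at $-\infty$, and $\lambda_-\ge0$ by integrability of $\Theta$.

Suppose $\lambda_->0$. Then $\Theta$ decays exponentially. So does $F'$, because $F^2\ge2\int_{-\infty}^u\Theta\ge\mathrm{const}\cdot\Theta$. The end is thus at finite distance. Since $\Pi(u_-)\ne0$, (a) gives $F_->0$.

### Case 2: $y=-\sinh u$

Here $\lambda_-=-\frac12-\Pi(u_-)$.

*Necessity when $\lambda_->0$.* Let $X_3$ be the Lie algebra element dual to $\sigma_3$. Its Killing field vanishes at the end of the normal geodesic. It rotates the normal plane of the singular orbit with angular speed $\lim F''/(2F')=\lambda_-$. So $\exp(2\pi X_3/\lambda_-)$ fixes that geodesic pointwise, and its adjoint action preserves $\psi\sigma_1^2+\psi^{-1}\sigma_2^2$. That action is a rotation by $\pi/\lambda_-$, and $\psi>1$. Hence $\lambda_-=1/n$ for a positive integer $n$.

*Smoothness.* Assume $\lambda_-=1/n$ and $F_->0$. Put $\varrho=e^{u/n}$, $x=\varrho^2$ and $\Theta=x\hat\Theta$. Regarding $\Pi$ as a function of $F$, we have
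$$(F^2)_x=n\hat\Theta,\qquad (\log\hat\Theta)_x=-\frac{nx^{n-1}}{1-x^n}-n\,\frac{\Pi(F)-\Pi(F_-)}{x}.$$
Since $\lambda\to1/n$, we have $F-F_-=O(x^{1/2})$. So $\hat\Theta$ has a positive limit at $x=0$. Bootstrapping shows that $F$ is smooth in $x$, with $F_x(0)>0$.

Let $\mathcal G$ be the $n$-fold cover of $PSL_2(\mathbb R)$, and let $\mathcal K=\exp(\mathbb RX_3)$ act on $\mathbb C$ by $\exp(tX_3)\mapsto e^{it/n}$. On $\mathcal G\times_{\mathcal K}\mathbb C$, with fibre coordinate $w$ and $\varrho=|w|$,
$$g_K=2nF_x\Big(d\varrho^2+\frac{\varrho^2\sigma_3^2}{n^2}\Big)+F\,\frac{(1+x^n)(\sigma_1^2+\sigma_2^2)+2\varrho^n(\sigma_1^2-\sigma_2^2)}{1-x^n}.$$
The tensor $\varrho^n(\sigma_1^2-\sigma_2^2)$ is $\operatorname{Re}\big(w^n(\sigma_1\pm i\sigma_2)^2\big)$, with the sign that makes it $\mathcal K$-invariant. So $g_K$ is smooth and positive at $w=0$. The form $\omega=F_x\,dx\wedge\sigma_3+F\sigma_1\wedge\sigma_2$ is smooth too.

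*The case $n=\infty$.* For any $n$, put
$$\Theta_0(F)=\int_{F_-}^F2F\big(|\Pi|-\tfrac12\big)\,dF .$$
Since $W<-\frac12$, equation (22) gives $\Theta\le\Theta_0$. When $n=\infty$, $\Theta_0$ vanishes at $F_-$ to order 2 if $F_->0$, and to order 4 if $F_-=0$. In both cases $\int\sqrt{F/\Theta}\,dF$ diverges at $F_-$, so this end is complete.

*Existence.* Fix $(n,\kappa,F_-)$. These determine $\Pi(F)$, with $c=(\frac12+\frac1n)^2-\kappa F_-^2$. The integral $I(F)=\int_F^\infty F\,dF/\Theta_0$ is finite for $F>F_-$ and tends to $\infty$ at $F_-$. Consider the convex set of continuous functions $u(F)$ on $(F_-,\infty)$ with
$$u_+-2I\le u\le u_+-I .$$
If $u_+$ is sufficiently negative, all of them satisfy
$$|W(u)|-\tfrac12\le2e^{2u_+-2I}\le\tfrac12\big(|\Pi|-\tfrac12\big).$$
For $n=\infty$ this uses that $e^{-2I}$ vanishes to infinite order at $F_-$.

Thus $\Theta[u]=\int_{F_-}^F2F(W(u)-\Pi)\,dF$ lies between $\Theta_0/2$ and $\Theta_0$. The map
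$$u\longmapsto u_+-\int_F^\infty F\,dF/\Theta[u]$$
therefore preserves the convex set. It is continuous for locally uniform convergence, and its image is relatively compact by Arzelà–Ascoli. The Schauder–Tychonoff theorem gives a fixed point. This solves (22), with $u_-=-\infty$ and $F\to\infty$ at $u_+$. It is Einstein exactly when $c=0$.

### Case 3: $y=-u$

Here $\psi\to0$ at $-\infty$, so (a) excludes an end at finite distance with $F_->0$. Hence $\lambda_-=0$, that is, $\Pi\to0$ at $-\infty$.

Put $\varphi=|u\Pi|$ and $\chi=|u|\Pi'/\Pi$, which are positive. Use the time $-\log|u|$, in which $\chi$ is the derivative of $\log|\Pi|$. Equation (22) becomes
$$\dot\varphi=\varphi(\chi-1),\qquad \dot\chi=2\chi(\varphi-\chi-1).$$
The point $(2,1)$ is a saddle. The quadrants $\{\varphi\ge2,\chi\ge1\}$ and $\{\varphi\le2,\chi\le1\}$ are forward invariant, so the other two open quadrants are backward invariant. Our orbit meets neither of the latter:

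- In $\{\varphi<2,\chi>1\}$, $\chi$ blows up in finite backward time, contradicting $u_-=-\infty$.
- In $\{\varphi>2,\chi<1\}$, $\chi$ decays exponentially in backward time, contradicting $\Pi\to0$.

So $\varphi$ is monotone, with a finite positive backward limit. Also $\chi$ is bounded in backward time, since otherwise it would blow up. The backward limit set is invariant and has constant $\varphi>0$, so it is the point $(2,1)$.

It follows that $\Theta\sim\mathrm{const}\cdot|u|^{-3}$. If $F_->0$, the end would be at finite distance, which is excluded. So $F_-=0$ and $\Pi=\Lambda F$ with $\Lambda=-\sqrt\kappa$. Then $\sqrt{F'}\sim\mathrm{const}/|u|$, and the end is complete.

The orbit is therefore the saddle or one of its two unstable branches. On the lower branch $\varphi\to0$, so $\chi$ decays exponentially and $F$ is bounded. This branch is not completable. On the saddle and the upper branch $\varphi\ge2$, so $F\to\infty$ if the orbit exists for all time. If it blows up in finite time, then $\varphi\to\infty$, and again $F\to\infty$. By (c), exactly these two solutions are completable. ∎
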